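\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newenvironment{proofof}[1]{\begin{trivlist}
\item[\hspace{\labelsep}{\bf\noindent Proof of #1: }]}{\qed\end{trivlist}}

\newcommand{\congest}{\textsc{Congest}\xspace}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\explore}{\textsf{Explore}}
\newcommand{\reduce}{\textsf{Reduce}}

\title{Sublinear Distributed Girth at Every Approximation Ratio,\\ and Exact Girth from Triangle Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the girth of an undirected, unweighted network can be approximated within any constant ratio above $1$ in a truly sublinear number of \congest rounds, up to a term for the diameter $D$. No such algorithm was known for any ratio below $2$, and in directed or weighted networks none exists.

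For every real $\alpha>1$ we give an $\Ot(n^{1/\alpha}+D)$-round algorithm with ratio $\alpha$, plus an additive error below $1$ when $\alpha<2$. This running time was previously known only for integer $\alpha$. It comes from a procedure that distinguishes girth at most $2k$ from girth above $2\ell$ in $\Ot(n^{(k-1)/\ell}+\ell)$ rounds. With a separate algorithm for small odd girth, we obtain a $(1+\epsilon)$-approximation in $\Ot(n^{1-\Omega(\epsilon^2)}+D)$ rounds.

We do not obtain an unconditional sublinear algorithm for the exact girth. We prove that one would follow from any polynomial improvement over the $\Ot(n^{1/3})$ bound for triangle detection. The same improvement would beat the $O(n^{1-1/k})$ bound for $C_{2k}$-detection when $k$ is large or divisible by $3$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The girth of a network, the length of its shortest cycle, is one of the few basic distance parameters whose distributed complexity is still unknown. In the \congest model, $n$ nodes communicate in synchronous rounds over the edges of the input graph, with $O(\log n)$ bits per edge per round. The girth $g$ can be computed in $O(n)$ rounds~\cite{HW12}, and every approximation ratio below $2$ requires $\tilde\Omega(\sqrt n)$ rounds~\cite{FHW12}. Ratio $2$ is achievable in $\Ot(\sqrt n+D)$ rounds~\cite{MR24}, where $D$ is the diameter. Below ratio $2$, the gap between $\sqrt n$ and $n$ has been open since 2012. In directed and in weighted networks the answer is $\tilde\Theta(n)$ (see~\cite{MR24,CLM26}).

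Our main result is that undirected, unweighted networks behave differently: the exponent decreases continuously as the ratio grows.

\begin{theorem}
\label{thm:approx}
For every real $\alpha>1$, there is a randomized $\Ot(n^{1/\alpha}+D)$-round \congest algorithm which, given a graph of unknown girth $g$, outputs an integer $a$ with $g\le a<\alpha g+2-\alpha$.
\end{theorem}

The best previous trade-off, due to Chechik, Lifshitz and Mukhtar~\cite{CLM26}, has this running time for integer $\alpha$. Theorem~\ref{thm:approx} improves on it by a polynomial factor at every non-integer ratio above $2$. For $\alpha<2$ it gives $a<\alpha g+1$. For example, ratio $3/2$ takes $\Ot(n^{2/3}+D)$ rounds. The additive term can be removed at some cost in the exponent.

\begin{corollary}
\label{cor:scheme}
For every constant $\epsilon\in(0,1)$, there is a randomized $\Ot(n^{1-\Omega(\epsilon^2)}+D)$-round \congest algorithm which outputs an integer $a$ with $g\le a\le(1+\epsilon)g$.
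\end{corollary}

Theorem~\ref{thm:approx} follows from a test that does not depend on the diameter.

\begin{theorem}
\label{thm:gap}
For all integers $2\le k\le\ell$, there is a randomized $\Ot(n^{(k-1)/\ell}+\ell)$-round \congest algorithm in which some node rejects if $g\le 2k$, and no node rejects if $g>2\ell$.
\end{theorem}

The case $\ell=k$ recovers, up to logarithmic factors, the $n^{1-1/k}$ bound of Censor-Hillel, Fischer, Gonen, Le Gall, Leitersdorf and Oshman~\cite{CFGLLO20}. The difficulty in the general case is that balls can grow unevenly. A cycle may have few nodes close to it, so that sampling misses it, and yet have huge balls of radius $k$, so that exploring from every node is too slow. We maintain a radius at which all balls are small, and we alternate between two steps. One lowers this radius, by sampling and deleting nodes. The other raises it at no cost. Together they form a rotation modulo $\ell$, which must reach radius $0$, and at that point the graph is empty.

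We next turn to exact problems. Censor-Hillel et al.~\cite{CFGLLO20} suggested that $n^{1-1/k}$ rounds is the limit of current techniques for $C_{2k}$-detection, and they reduced $C_6$-detection to triangle detection. We show that this bound and the linear bound for girth both depend on triangle detection being as hard as triangle listing. Say that \emph{triangles have exponent $\tau$} if triangle-freeness can be decided with high probability in $\Ot(n^\tau)$ rounds of \congest. The best published exponent is $1/3$~\cite{CS19}.

\begin{theorem}
\label{thm:exact}
If triangles have exponent $1/3-\epsilon$ for some constant $\epsilon\in(0,1/3]$, then there is a randomized $\Ot(n^{1-\Omega(\epsilon^2)}+D)$-round \congest algorithm which outputs $g$.
\end{theorem}

\begin{theorem}
\label{thm:even}
If triangles have exponent $\tau\le 1/3$, then for every constant $k\ge3$ there is a randomized \congest algorithm for $C_{2k}$-detection in $\Ot(n^{1-(1-\tau)/\lceil 2k/3\rceil})$ rounds.
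\end{theorem}

For $\tau=1/3-\epsilon$, the exponent in Theorem~\ref{thm:even} is below $1-1/k$ whenever $3$ divides $k$ or $k>2/(3\epsilon)$. These two theorems are reductions. With the known value $\tau=1/3$ they give no improvement, so \emph{whether the exact girth can be computed in truly sublinear time remains open}. Theorems~\ref{thm:approx} and~\ref{thm:gap} and Corollary~\ref{cor:scheme} are unconditional.

Finally, Section~\ref{sec:lower} discusses lower bounds. The exponent $1/\alpha$ is optimal in the limit as $\alpha$ approaches an integer $f$ from below. This holds unconditionally for $f\in\{2,3,4,6\}$, and for all $f\ge2$ under the Erd\H{o}s girth conjecture.

\subparagraph*{Related work.}
Holzer and Wattenhofer~\cite{HW12} gave a $(1+\epsilon)$-approximation in $O(\min\{n/g+D\log(D/g),n\})$ rounds, which is truly sublinear only for polynomially large girth. Peleg, Roditty and Tal~\cite{PRT12} gave a $(2-1/g)$-approximation, and Manoharan and Ramachandran~\cite{MR24} improved its running time to $\Ot(\sqrt n+D)$. Weighted and directed networks are studied in~\cite{MR24,CLM26,CCD26}.

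The closest results to Theorem~\ref{thm:approx} are sequential. Kadria, Roditty, Sidford, Vassilevska Williams and Zwick~\cite{KRSVZ22} achieve ratio $\alpha$, up to an additive constant, in $\Ot(n^{1+1/\alpha})$ time, for integer $\alpha$ and for $\alpha<2$. Roditty and Trabelsi~\cite{RT25} extend this to all ratios. The idea of deleting nodes with large neighborhoods, once they are known to lie on no short cycle, comes from this line of work. Those algorithms grow and delete one ball at a time, whereas ours uses $O(\log n)$ parallel sampling steps.

Exploring from sampled nodes follows~\cite{MR24,CLM26}, and treating the neighbors of a sampled node as the roots of the search is from~\cite{CFGLLO20}. Fraigniaud, Luce, Magniez and Todinca~\cite{FLMT24,FLMT25} extended the $O(n^{1-1/k})$ bound for $C_{2k}$-detection to all $k$. Our Lemma~\ref{lem:heavy} is a version of their threshold argument. The rest of the proof of Theorem~\ref{thm:even} is the $C_6$ reduction of~\cite{CFGLLO20}, with longer paths and a rebalanced degree threshold.

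\section{Preliminaries}

\subparagraph*{Definitions.}
The network $G=(V,E)$ is simple and connected, with $m$ edges, and the nodes know $n$. Logarithms are to base $2$. All algorithms succeed with high probability (w.h.p.), that is, with probability at least $1-n^{-c}$ for any desired constant $c$. In $O(D)$ rounds the nodes can learn $m$ and a value $D'\in[D,2D]$. They can therefore recognize a tree, and when computing or approximating the girth we assume that it is finite. Then $g\le 2D+1$.

\begin{lemma}[Moore bound, see~\cite{FS13}]
\label{lem:moore}
If $g>2k$, then $m\le n^{1+1/k}+n$.
\end{lemma}

A walk is \emph{non-backtracking} if it never traverses an edge and immediately returns along it. In a forest there is at most one such walk between any two nodes. Applying this to the union of two walks gives the following.

\begin{observation}
\label{obs:walks}
If two distinct non-backtracking walks of lengths $a$ and $b$ have the same start and the same end, then $g\le a+b$. In particular, a closed non-backtracking walk of length $t>0$ implies $g\le t$.
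\end{observation}

\subparagraph*{Exploring from hubs.}
The following procedure is used throughout. We call its sources \emph{hubs}.

\begin{lemma}
\label{lem:explore}
Let $G'$ be a subgraph of $G$ and let $S$ be a set of hubs. Suppose that the nodes know integers $x$ and $\sigma$ such that every node has at most $\sigma$ hubs within distance $x$ in $G'$. There is a procedure $\explore(G',S,x)$ which takes $O((\sigma+x)\log n)$ rounds, and in which nodes report numbers, such that w.h.p.:
\begin{enumerate}
\item Every report is at least $g$.
\item Let $C$ be a cycle of $G'$ and let $h=\lfloor(|C|-1)/2\rfloor$. If some hub is at distance $r\le x-h$ from $C$ in $G'$, then some report is at most $\max\{|C|,2(h+r)\}$.
\end{enumerate}
Every node also learns its distance to each hub within distance $x$.
\end{lemma}

\begin{proof}
Each hub $s$ grows a BFS tree in $G'$. Each node $u$ at distance $d(u)\le x$ from $s$ sends one message to its neighbors. The message contains $s$ and $d(u)$ and, if $u\ne s$, the parent $p(u)$ and the first edge $f(u)$ of the tree path from $s$ to $u$.

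We schedule the searches by random delays~\cite{LMR94}. Time is divided into slots of $O(\log n)$ rounds. Each hub starts in a uniformly random slot in $\{1,\dots,\sigma\}$, and its search advances by one hop per slot. In a given slot, a given node sends for at most one hub in expectation, and so for $O(\log n)$ hubs w.h.p. This gives the round bound.

Fix a hub $s$. A neighbor $u$ \emph{offers} to $v$ if $u$ sent a message for $s$ and $v$ is not the parent of $u$. The tree path to $u$, followed by the edge $(u,v)$, is then a non-backtracking walk of length $d(u)+1$. For every two distinct offering neighbors $u,u'$, node $v$ reports $d(u)+d(u')+2$. If $u,u'\neq s$ and $f(u)=f(u')$, it also reports $d(u)+d(u')$. Item~1 follows from Observation~\ref{obs:walks}, where in the second case we first remove the common first edge.

For item~2, let $B=\max\{|C|,2(h+r)\}$, and suppose that no report is at most $B$. Let $u_0$ be a node of $C$ closest to the hub $s$, and index the nodes of $C$ cyclically from $u_0$. We claim that $p(u_i)=u_{i-1}$ for $1\le i\le h$.

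First, $u_{i-1}$ offers to $u_i$. For $i=1$, this is because the parent of $u_0$, if there is one, is not on $C$. For $i>1$, the parent of $u_{i-1}$ is $u_{i-2}$ by induction. Second, $u_i\ne s$ and $d(u_i)\le r+i\le x$, so $u_i$ has a parent, which also offers to it. If the two offering nodes were different, $u_i$ would report at most $2(r+i)\le B$. This proves the claim, and by symmetry $p(u_{-i})=u_{-(i-1)}$.

If $|C|=2h+2$, let $(v,u,u')=(u_{h+1},u_h,u_{-h})$. If $|C|=2h+1$, let $(v,u,u')=(u_{-h},u_h,u_{-(h-1)})$. In both cases $u$ and $u'$ are distinct, both offer to $v$, and $d(u)+d(u')+2=|C|+2r$. If $r=0$, then $v$ reports $|C|$. If $r>0$, then both tree paths pass through $u_0\ne s$, so they have the same first edge, and $v$ reports $|C|+2r-2\le2(h+r)$. Either way we have a contradiction.
\end{proof}

\section{$\Ot(n^{1/\alpha}+D)$ Round Algorithm for Girth Approximation}
\label{sec:approx}

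In this section we prove Theorems~\ref{thm:approx} and~\ref{thm:gap}. We first derive the former from the latter. We then describe a single deletion step, and finally show how to order these steps.

\subsection{Proving Theorem~\ref{thm:approx}}

\begin{proofof}{Theorem~\ref{thm:approx}}
We may assume that $\alpha\le\log n$. For $k\ge2$, let $\ell(k)=\lceil\alpha(k-1)\rceil\ge k$. \emph{Test $k$} runs the algorithm of Theorem~\ref{thm:gap} with parameters $k$ and $\ell(k)$, and then tells all nodes whether any node rejected. For $k\le D'+1$ this takes $\Ot(n^{1/\alpha}+D)$ rounds.

We regard test $1$ as accepting, which is consistent with $g>2$. Test $D'+1$ rejects, since $g\le2D+1$. Binary search therefore finds, with $O(\log n)$ tests, a value $k$ such that test $k-1$ accepts and test $k$ rejects. Then $2k-1\le g\le2\ell(k)$. We output $a=2\ell(k)$, and
\[
a<2\alpha(k-1)+2\le\alpha(g-1)+2 .
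\]
\end{proofof}

\subsection{A Deletion Step}

Fix $k\le\ell$. We work with two radii, $w\approx k-1$ and $\rho\approx\ell-k+1$, rounded so that they have a large common divisor. Let $b=\max\{1,\lfloor\ell/\log n\rfloor\}$. Let $w$ be the smallest multiple of $b$ that is at least $k-1$, and let $\rho\ge0$ be the largest multiple of $b$ that is at most $\ell-k+1$. Set
\[
L=w+\rho,\qquad q=n^{1/L}.
\]
Then $L\le2\ell$ and $L/b=O(\log n)$. With $w_1=k+b-2$, we have $w\le w_1$ and $\rho\ge\ell-w_1$. Hence $w/L\le w_1/\ell\le(k-1)/\ell+1/\log n$, and so
\begin{equation}
\label{eq:qw}
q^w\le 2n^{(k-1)/\ell}.
\end{equation}

The algorithm maintains an induced subgraph $G'$, initially $G$.

We say that a radius $x$ is \emph{small} if every ball of radius $x$ in $G'$ contains at most $q^x$ nodes. Three properties are immediate:
\begin{enumerate}
\item[(S1)] The radius $L$ is small, because $q^L=n$.
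\item[(S2)] A small radius remains small when nodes are deleted.
\item[(S3)] If $x$ and $y$ are small, then so is $x+y$. Indeed, a ball of radius $x+y$ is covered by the balls of radius $y$ around the nodes of a ball of radius $x$.
\end{enumerate}

For a small radius $x$ with $w\le x\le L$, the procedure $\reduce(x)$ works as follows. Here $y=x-w$, and $c$ is a large constant.
\begin{enumerate}
\item Each node of $G'$ joins $S$ independently, with probability $\min\{1,c\ln n/q^y\}$.
\item Run $\explore(G',S,x)$. A node that has a report of at most $2\ell$ rejects.
\item Delete from $G'$ every node within distance $y$ of a hub.
\end{enumerate}

\begin{lemma}
\label{lem:reduce}
$\reduce(x)$ takes $\Ot(n^{(k-1)/\ell}+\ell)$ rounds. W.h.p., the radius $x-w$ is small afterwards, and if the procedure deletes a node from a cycle of $G'$ of length at most $2k$, then some node rejects.
\end{lemma}

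\begin{proof}
Since $x$ is small, a ball of radius $x$ contains at most $cq^w\ln n$ hubs in expectation. By a Chernoff bound we may take $\sigma=O(q^w\log n)$ in Lemma~\ref{lem:explore}, and~\eqref{eq:qw} gives the round bound.

A ball of radius $y$ with more than $q^y$ nodes contains a hub with probability at least $1-n^{-c}$, and its center is then deleted. Thus $y$ is small afterwards.

Finally, suppose that a node is deleted from a cycle $C$ with $|C|\le2k$. Then some hub is at distance $r\le y$ from $C$. In the notation of Lemma~\ref{lem:explore} we have $h\le k-1\le w$, so $r\le x-h$. Also $r\le L-w=\rho\le\ell-k+1$. Hence some report is at most $\max\{2k,2(k-1+\rho)\}\le2\ell$.
\end{proof}

\subsection{Rotating the Radius}

\begin{proofof}{Theorem~\ref{thm:gap}}
Set $x=L$, and repeat the following steps.
\begin{enumerate}
\item If $x\ge w$, run $\reduce(x)$ and replace $x$ by $x-w$. Otherwise, replace $x$ by $x+\rho$.
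\item If $x=0$, stop.
\end{enumerate}
For example, when $w=2$ and $\rho=3$, the radius takes the values $5,3,1,4,2,0$.

We claim that $x$ is small at the start of every iteration. This holds initially by (S1). The first iteration runs $\reduce(L)$, which makes $\rho$ small, and $\rho$ stays small by (S2). An iteration that runs $\reduce$ preserves the claim by Lemma~\ref{lem:reduce}. An iteration that adds $\rho$ preserves it by (S3).

Since $\rho\equiv-w\pmod L$, every iteration subtracts $w$ from $x$ modulo $L$, and leaves $x$ in $\{0,\dots,L-1\}$. So $x$ reaches $0$ after $L/\gcd(w,L)\le L/b=O(\log n)$ iterations. With Lemma~\ref{lem:reduce}, this gives the round bound.

Adding $\rho$ to a positive $x$ cannot give $0$, so the last iteration runs $\reduce(w)$. In that call every remaining node is a hub and is deleted. Now suppose that $G$ has a cycle $C$ of length at most $2k$, and consider the first call that deletes a node of $C$. At the start of this call $C$ is a cycle of $G'$, so some node rejects by Lemma~\ref{lem:reduce}. Conversely, if a node rejects, then $g\le2\ell$ by Lemma~\ref{lem:explore}.
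\end{proofof}

\section{Computing the Girth and Detecting Even Cycles}
\label{sec:exact}

We first compute the girth unconditionally when it is bounded by a constant, which completes the proof of Corollary~\ref{cor:scheme}. We then give the two reductions to triangle detection.

\subsection{Exact Algorithm for Constant Girth}

\begin{proposition}
\label{prop:const}
There is an absolute constant $c_1>0$ such that for every constant $t\ge3$, in $O(n^{1-c_1/t^2}+D)$ rounds the nodes either compute $g$ or learn that $g>t$.
\end{proposition}

A stronger bound, $g\cdot n^{1-1/\Theta(g)}$, is stated in~\cite{CFGLLO20}. We could verify its proof only for even $g$. For odd $g$, the cycle that blocks a token in that proof can have length $g+1$, which gives no contradiction. We therefore give a separate argument. It combines expander decomposition, used as in~\cite{EFFKO19}, with the partition method of Dolev, Lenzen and Peled~\cite{DLP12}.

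\begin{lemma}[Expander decomposition and routing~\cite{CS20}]
\label{lem:expander}
There is an absolute constant $c_0\ge1$ with the following property. For every $\beta\in(0,1)$, in $\beta^{-c_0}n^{o(1)}$ rounds the nodes can be partitioned into clusters such that:
\begin{enumerate}
\item At most $\beta m$ edges join different clusters. We call them \emph{cut edges}.
\item Each cluster $Q$ induces a subgraph of diameter at most $\beta^{-c_0}n^{o(1)}$.
\item For $R\ge1$, if each $v\in Q$ is the source and the target of at most $R\cdot\deg_Q(v)$ messages, addressed by identifier, then they can be delivered inside $Q$ in $R\beta^{-c_0}n^{o(1)}$ rounds.
\end{enumerate}
\end{lemma}

\begin{proofof}{Proposition~\ref{prop:const}}
We test the lengths in increasing order, so it suffices to decide whether $g=t$ given that $g\ge t$. For $t=3$ we use~\cite{CS19}. For $t=2k$ we use Theorem~\ref{thm:gap} with $\ell=k$.

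Let $t=2w+1\ge5$. By Lemma~\ref{lem:moore}, $m\le2n^{1+1/w}$. Set
\[
\eta=\frac{1}{(2c_0+2)t},\qquad \delta=\frac{\eta}{w+1},\qquad \Delta=n^{1/w+\delta},\qquad d=\Delta n^{-\eta}\ge1 .
\]
Apply Lemma~\ref{lem:expander} with $\beta=n^{-2\eta}$. We handle three kinds of $t$-cycles, each in $\Ot(n^{1-\delta})$ rounds. In each case a node rejects only if there is a cycle of length at most $t$.

\subparagraph*{Cycles through an exceptional node.}
Let $S$ consist of the nodes that have degree above $\Delta$ or more than $d$ incident cut edges. Then $|S|\le2m/\Delta+2\beta m/d=O(n^{1-\delta})$. If a $t$-cycle meets $S$, then $\explore(G,S,w)$ reports $t$. From now on we consider cycles in $G-S$.

\subparagraph*{Cycles with a thin edge.}
A directed edge $(u,v)$ of $G-S$ is \emph{thin} if it is a cut edge or if $\deg_G(v)\le2d$. At most $2d$ thin edges enter any node.

By forwarding walks one step at a time, each node lists two kinds of non-backtracking walks of $G-S$ that end at it: those of length $w+1$ whose first edge is thin, and those of length $w$. In each step a node forwards at most $2d\Delta^{w-1}=2n^{1-\delta}$ walks of each kind. A node rejects if it holds one walk of each kind with the same start. This is sound by Observation~\ref{obs:walks}, and it detects every $t$-cycle that has a thin edge.

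\subparagraph*{Cycles inside a cluster.}
Call a node of $G-S$ a \emph{core node} if its degree in $G$ exceeds $2d$. A core node has more than $d$ neighbors in its own cluster. A cycle without thin edges consists of core nodes of a single cluster.

The clusters work in parallel. Each cluster counts its core nodes and renames them $1,\dots,N$, using a BFS tree. If $N\le n^{1-\eta}$, it runs $\explore$ inside the cluster, to depth $w$, with the core nodes as hubs.

Otherwise, let $K=\lfloor N^{1/t}\rfloor$. Each core node chooses a random color out of $K$ colors and tells its neighbors. Each of the $K^t\le N$ cyclic sequences of $t$ colors is assigned to a different core node. That node collects the edges between core nodes of consecutive colors in its sequence, and rejects if it sees a $t$-cycle. Every $t$-cycle of core nodes is seen in this way.

W.h.p.\ each color has $O(n/K)$ nodes, and each core node has $O(\Delta/K)$ neighbors of each color. So a core node receives $O(n\Delta/K^2)$ edges, and it sends $O(\Delta K^{t-2})=O(n\Delta/K^2)$ messages. Lemma~\ref{lem:expander} applies with
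\[
R=O\big(n\Delta/(K^2d)\big)=O(n^{1-2/t+2\eta}).
\]
The routing therefore takes $n^{1-2/t+(2c_0+2)\eta+o(1)}=n^{1-1/t+o(1)}$ rounds.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:scheme}}
Apply Proposition~\ref{prop:const} with $t=\lceil2/\epsilon\rceil$. If $g>t$, apply Theorem~\ref{thm:approx} with $\alpha=1+\epsilon/2$. Its output is below $(1+\epsilon/2)g+1\le(1+\epsilon)g$.
\end{proofof}

\subsection{Exact Girth from Triangle Detection}

Both reductions run the triangle algorithm on a virtual graph. Each virtual node is hosted by a node of $G$, which knows the virtual edges incident to it.

\begin{lemma}
\label{lem:simulate}
Suppose that triangles have exponent $\tau$. Let $F$ be a virtual graph in which each node of $G$ hosts at most $s$ nodes, where $1\le s\le O(n)$. If one round of $F$ can be emulated in $R\ge1$ rounds of $G$, then triangle-freeness of $F$ can be decided in $\Ot(R(sn)^\tau)$ rounds.
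\end{lemma}

\begin{proof}
We only have to make $F$ connected and of known size. Each host adds isolated nodes until it has exactly $s$. For each $v\in V$, add two adjacent nodes $v'$ and $v''$, and for each edge $\{u,v\}\in E$, add the edges $\{u',v''\}$ and $\{v',u''\}$. The new nodes form a connected bipartite graph. Join each node of $F$ hosted at $v$ to $v'$ by a new path of length two. This creates no triangle. The resulting graph has $(2s+2)n$ nodes, and each of its rounds can be emulated in $O(R)$ rounds.
\end{proof}

In a graph of girth $g$, at most about $n^2$ non-backtracking walks of length $g$ leave any edge. We use this to cut a shortest cycle into three \emph{legs}, each of which is one of about $n^{2/3}$ candidates leaving its first edge. The legs become the edges of $F$. They may have very different lengths, so we try all cut positions.

\begin{proofof}{Theorem~\ref{thm:exact}}
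Let $\tau=1/3-\epsilon$ and $\eta=\epsilon/15$. By Proposition~\ref{prop:const} we may assume that $g>2\lceil1/\eta\rceil$, so that $m\le2n^{1+\eta}$. We compute $g$ in $\Ot(n^{1-\eta}+D)$ further rounds. Set
\[
\Delta=n^{2\eta},\qquad \Lambda=\lceil2(n\Delta)^{2/3}\rceil,\qquad \Lambda'=\Lambda\Delta n^{6\eta}.
\]

\subparagraph*{Marked nodes.}
We mark every node of degree above $\Delta$, and we let $G'$ be the subgraph induced by the other nodes. We also mark each node independently with probability $c\ln n/n^\eta$. So far $\Ot(n^{1-\eta})$ nodes are marked, and $O(n^{1-\eta})$ more are marked below. At the very end we run $\explore(G,S,D')$, where $S$ is the set of marked nodes. This reports $g$ if some shortest cycle contains a marked node. It remains to handle the case in which there is an unmarked shortest cycle. That cycle lies in $G'$, and w.h.p.\ $g<n^\eta$.

\subparagraph*{Legs.}
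We write a non-backtracking walk of $G'$ as a sequence of directed edges. For a directed edge $e$, let $\nu_j(e)$ be the number of ways to continue $e$ by $j$ more edges without backtracking. Then $\nu_0(e)=1$ and $\nu_j(u,v)=\sum_{z\ne u}\nu_{j-1}(v,z)$, where $z$ ranges over the neighbors of $v$ in $G'$. In $O(n^\eta)$ rounds, both endpoints of every edge learn $\min\{\nu_j(e),\Lambda^3\}$ for all $j<n^\eta$. This suffices for all the comparisons below.

We perform a \emph{trial} for every choice of integers $0=p_0\le p_1\le p_2\le p_3=t$ with $3\le t<n^\eta$. For $i\in\{0,1,2\}$, an \emph{$i$-leg} is a non-backtracking sequence $e_{p_i},\dots,e_{p_{i+1}}$ of directed edges such that
\begin{equation}
\label{eq:leg}
\nu_{t-p_i}(e_{p_i})<\Lambda^{3-i},\qquad\text{and}\qquad \nu_{t-p}(e_p)\ge\Lambda^{2-i}\quad\text{for all }p_i\le p<p_{i+1}.
\end{equation}

\begin{claim}
\label{claim:few}
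At most $\Lambda\Delta$ $i$-legs start with any given directed edge $e$.
\end{claim}
\begin{proof}
This is clear if $p_i=p_{i+1}$. Otherwise, remove the last edge from each such leg. Each resulting sequence can be continued to position $t$ in at least $\Lambda^{2-i}$ ways. Different sequences give different continuations of $e$, and $e$ has fewer than $\Lambda^{3-i}$ continuations. So there are fewer than $\Lambda$ such sequences, and each of them extends to at most $\Delta$ legs.
\end{proof}

\begin{claim}
\label{claim:split}
Let $e_0,e_1,\dots,e_g=e_0$ be the directed edges along a cycle of $G'$ of length $g$. In some trial with $t=g$, the sequence $e_{p_i},\dots,e_{p_{i+1}}$ is an $i$-leg for each $i\in\{0,1,2\}$.
\end{claim}
\begin{proof}
Let $h=\lfloor(g-1)/2\rfloor$. By Observation~\ref{obs:walks}, the non-backtracking walks of length $h$ from a node end at distinct nodes, so there are at most $n$ of them. Since $g\le2h+2$, we get $\nu_g(e_0)\le n^2\Delta^2<\Lambda^3$.

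Put $a_p=\nu_{g-p}(e_p)$. Then $a_0<\Lambda^3$, $a_g=1$, and $a_p\ge1$ for all $p$. Let $p_1$ be the first index with $a_p<\Lambda^2$, and let $p_2$ be the first index with $a_p<\Lambda$. Condition~\eqref{eq:leg} then holds for all three values of $i$.
\end{proof}

\subparagraph*{Controlling the congestion.}
Fix a trial. The \emph{load} of a triple $(i,p,e)$ is the number of $i$-legs with $e_p=e$. The conditions in~\eqref{eq:leg} each concern a single position, so the load is the product of the number of valid prefixes and the number of valid suffixes. A forward pass and a backward pass compute these numbers in $O(t)$ rounds, with the counters capped at $\lceil\Lambda'\rceil+1$. If the load exceeds $\Lambda'$, we mark the head of $e$.

By Claim~\ref{claim:few}, for fixed $i$ and $p$ the loads sum to at most $2m\Lambda\Delta$. So at most $4n^{1-5\eta}$ of them exceed $\Lambda'$. There are $O(n^{3\eta})$ trials, each with $t+3$ pairs $(i,p)$, so $O(n^{1-\eta})$ nodes are marked in total.

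Call a leg \emph{good} if all of its triples have load at most $\Lambda'$. We list the good legs by forwarding one token per valid prefix, passing only through triples whose load is in $[1,\Lambda']$. A token carries its first edge, and each node remembers where each token came from. At most $\Lambda'$ tokens pass through each triple, so this takes $O(t\Lambda')$ rounds. By retracing the tokens, we can send one message in each direction along every good leg within the same bound.

\subparagraph*{The virtual graph.}
The graph $F$ has a node $(e,i)$ for each directed edge $e$ of $G'$ and each $i\in\{0,1,2\}$, hosted at the head of $e$. It joins $(e,i)$ to $(e',i+1\bmod3)$ if there is a good $i$-leg from $e$ to $e'$. We test $F$ for triangles using Lemma~\ref{lem:simulate}, and a node that rejects reports $t$. The final output is the minimum of all reports, over all trials and the concluding $\explore$.

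A triangle of $F$ has one node for each value of $i$. Its three legs form a closed non-backtracking walk of length $t$, so $g\le t$. Hence no report is below $g$. Conversely, by Claim~\ref{claim:split} an unmarked shortest cycle splits into three legs in some trial with $t=g$. These legs are good, because the cycle is unmarked. So that trial reports $g$.

Since $\Lambda'=O(n^{2/3+28\eta/3})$, the total number of rounds for all trials is
\[
\Ot\big(n^{3\eta}\cdot n^\eta\Lambda'\cdot(n\Delta)^\tau\big)=\Ot\big(n^{2/3+\tau+14\eta}\big)=\Ot(n^{1-\eta}).
\]
\end{proofof}

\subsection{Even Cycles from Triangle Detection}

Fix a constant $k\ge3$ and a threshold $\Delta\in[\log n,n]$. A $2k$-cycle is \emph{heavy} if it contains a node of degree above $\Delta$, and \emph{light} otherwise. Both cases use color coding~\cite{AYZ95}.

\begin{lemma}
\label{lem:heavy}
There is an $\Ot(n/\Delta)$-round algorithm which rejects only if $G$ has a $2k$-cycle, and rejects w.h.p.\ if $G$ has a heavy $2k$-cycle.
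\end{lemma}

\begin{proof}
We repeat the following $O(\log n)$ times. Each node chooses a random color in $\mathbb{Z}_{2k}\cup\{*\}$. A \emph{source} is a node of color $0$ that has at least $\Delta'=\Delta/(8k)$ neighbors of color $*$. The sources send their identifiers along the colors $1,2,\dots,k$, and along the colors $-1,-2,\dots,-k$. A node of color $\pm i$, with $1\le i\le k-1$, rejects if it holds more than $2kn/\Delta'$ distinct identifiers, and otherwise forwards all of them. A node of color $k$ rejects if it receives the same identifier from both sides.

Fix a heavy $2k$-cycle. With constant probability it is colored consecutively, starting with color $0$ at a node of degree above $\Delta$, and this node is a source. Some node then rejects.

It remains to show that exceeding the threshold implies a $2k$-cycle. Suppose that a node $v$, say of color $i$, holds the identifiers of a set $W$ of more than $2kn/\Delta'$ sources. The bipartite graph between $W$ and the nodes of color $*$ has more than $2kn$ edges. It therefore has a connected subgraph $H$ of minimum degree above $2k$.

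For each node on a consecutively colored path from $W$ to $v$, choose one successor on such a path. This gives a tree rooted at $v$. Let $y$ be the lowest common ancestor of the nodes of $W\cap V(H)$, and let $r\in\{1,\dots,k-1\}$ be its color. These nodes lie in at least two branches below $y$. Since $H$ is connected, some node $z$ of color $*$ is adjacent in $H$ to two sources $s,s'$ in different branches.

By the degree bound, we can greedily find a path in $H$ that starts at $z$, has length $2(k-r)-1$, and avoids $s$ and $s'$. It ends at a source $s''$. One of $s,s'$, say $s$, is in a different branch from $s''$. The edge $\{s,z\}$, this path, and the tree paths from $s''$ and $s$ to $y$ form a cycle of length $2(k-r)+2r=2k$. The cycle is simple, because $H$ uses only the colors $0$ and $*$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:even}}
Let $b=\lceil2k/3\rceil$ and $\Delta=n^{(1-\tau)/b}$. Heavy cycles are handled by Lemma~\ref{lem:heavy}.

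For light cycles, each node of degree at most $\Delta$ chooses a random color in $\mathbb{Z}_{2k}$. Fix $0=p_0<p_1<p_2<p_3=2k$ with $p_{i+1}-p_i\le b$. Let $F$ join a node of color $p_i$ to a node of color $p_{i+1}$ if they are connected by a path colored $p_i,p_i+1,\dots,p_{i+1}$. Then $F$ has a triangle if and only if some light $2k$-cycle is colored consecutively.

Each edge of $G$ lies on at most $\Delta^{b-1}$ of these paths, and on at most that many of their prefixes of each length. So we can construct $F$, and emulate one of its rounds, in $O(\Delta^{b-1})$ rounds. We apply Lemma~\ref{lem:simulate} for $O(\log n)$ independent colorings. The total is $\Ot(n/\Delta+\Delta^{b-1}n^\tau)=\Ot(n^{1-(1-\tau)/b})$ rounds.
\end{proofof}

\section{Lower Bounds and a Barrier}
\label{sec:lower}

The following proposition applies the disjointness construction of~\cite{FHW12,MR24} to a graph of high girth with subdivided edges.

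\begin{proposition}
\label{prop:lower}
Let $f\ge2$ be an integer. Suppose that for infinitely many $N$ there is an $N$-node graph of girth at least $2f$ with $\Theta(N^{1+1/(f-1)})$ edges. Then for every constant $\alpha<f$, any $\alpha$-approximation of the girth requires $\Omega(n^{1/f}/\log n)$ rounds for infinitely many $n$, even when $D=O(1)$.
\end{proposition}

The assumption is the Erd\H{o}s girth conjecture, which is known for $f\in\{2,3,4,6\}$ (see~\cite{FS13}).

\begin{proof}
Let $H$ be such a graph, with $M$ edges, and choose a constant integer $\lambda\ge2$ with $\alpha(2\lambda+2)<2f\lambda$. Alice and Bob each hold a subset of $E(H)$ and a copy of $V(H)$. The two copies are joined by the identity matching. In each copy, every edge of $H$ is replaced by a path of length $\lambda$, whose first edge is present only if that edge of $H$ is in the player's set. Alice also holds an apex, joined to each node of her copy of $V(H)$ by a path of length $f\lambda$. The network has $n=\Theta(M)$ nodes and constant diameter.

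If the sets intersect, there is a cycle of length $2\lambda+2$. Suppose that they are disjoint. A cycle through the apex has length at least $2f\lambda$. Any other cycle projects to a nontrivial closed walk in $H$ that repeats no edge, so it also has length at least $2f\lambda$.

Thus an $\alpha$-approximation decides disjointness, which requires $\Omega(M)$ bits of communication~\cite{KS92}. Only $N$ edges join the two players, so the algorithm needs $\Omega(M/(N\log n))=\Omega(n^{1/f}/\log n)$ rounds.
\end{proof}

For the exact girth, Theorem~\ref{thm:exact} gives a barrier of the kind shown in~\cite{EFFKO19,CFGLLO20} for cycles of fixed length. There is an absolute constant $\delta>0$ such that an $\Omega(n^{1-\delta})$ lower bound, on networks of diameter at most $\sqrt n$, would show that triangles do not have exponent $1/6$. By~\cite{EFFKO19}, a polynomial lower bound for triangle detection implies new circuit lower bounds.

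\section{Discussion: Intuition Regarding the Exact Girth}

The following remarks are informal. The hard inputs for our algorithms are graphs close to the Moore bound, in which a ball of radius $g/2$ contains $n^{1-o(1)}$ nodes. Such a graph has very many cycles that are slightly longer than $g$. These make approximation easy, but they do not help to locate a single planted cycle of length $g$.

Cutting the cycles of such a graph into three legs gives a virtual graph of degree about $n^{2/3}$. Running an $n^{1/3}$-round triangle algorithm on it takes about $n$ rounds. So the known bound for triangles lands exactly on the known bound for girth, and for the same reason it lands on $n^{2/3}$ for $C_6$. This is why any polynomial gain suffices in Theorem~\ref{thm:exact}, and it suggests that triangle detection at degree $n^{2/3}$ is the case to study.

\end{document}
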